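\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Restate}{Theorem \ref{independence}}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\bD}{\mathbf D}
\newcommand{\Ass}{\mathcal Assoc}
\newcommand{\Com}{\mathcal Comm}
\newcommand{\Lie}{\mathcal Lie}
\newcommand{\Pois}{\mathcal Pois}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Homotopy Multilinear Forms for Cyclic Operads}
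\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cyclic operad $\cO$, let $\hO_r$ be the colored operad of modules
over $\cO$-algebras with invariant forms in $r$ module arguments. Longoni
and Tradler proved that $\hO_2$ is Koszul when $\cO$ is a binary quadratic
Koszul operad in characteristic zero. We resolve $\hO_r$ for every $r$ and
every differential graded cyclic operad over any commutative ring. Over any
field, Koszulness passes from $\cO$ to $\hO_r$ for all $\cO$ if and only if
$r\le3$. For larger $r$ we give a necessary and sufficient criterion, which
the associative, commutative, Lie and Poisson operads satisfy for every
$r$. Every finite set of integers $\ge4$ is the set of $r$ at which
Koszulness fails for some Koszul cyclic operad.
\end{abstract}

\maketitle

\tableofcontents

Invariant inner products over a cyclic operad $\cO$ go back to \cite{GeK},
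and their homotopy theory in the associative case to \cite{T}. In
\cite{LT}, Longoni and Tradler encoded modules with an invariant inner
product by a colored operad $\hO$. Their main theorem, Theorem~2.8 there,
states that $\hO$ is Koszul if $\cO$ is binary quadratic and Koszul, in
characteristic zero. They ask about arbitrary operads, and they point out
that their resolution depends on having two distinguished module inputs
\cite[Remarks 2.5 and 2.9]{LT}. This suggests two questions. Which
hypotheses on $\cO$ are needed, and what happens when two is replaced by
any number $r$ of module inputs? We answer both.

The case $r=0$, an inner product on the algebra itself, underlies the cyclic
homology of \cite{GeK}. Its bar homology was computed by Willwacher
\cite[\S3.4]{W} for augmented operads over $\mathbb Q$, so in that setting
our result for $r=0$ is not new. Koszulness is also known for the dioperad
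of associative algebras with a co-inner product \cite{PT}, and for
dioperads obtained from cyclic operads with suitable Gr\"obner bases
\cite{K2}. The idea of controlling modules by the algebra $\partial\cO^!$
is taken from Khoroshkin \cite{K1}. We know of no earlier treatment of
$r\ge3$ for general $\cO$.

Section~\ref{sec:prelim} fixes notation for trees, resolutions and
derivatives. (For background on operads, see \cite{GiK}, \cite{GeK},
\cite{MSS} and \cite{LV}.) In Section~\ref{sec:forms} we define the operads
$\hO_r$, with $\hO_2=\hO$. Any resolution of $\cO$ yields an explicit
resolution of $\hO_r$ (Theorem~\ref{resolution}). Here the ground ring and
$\cO(1)$ are arbitrary, and $\cO$ need not be quadratic or Koszul. It
follows that for $r\le3$ the operad $\hO_r$ is Koszul if and only if $\cO$
is (Corollary~\ref{small}).

The main results concern $r\ge4$, where Koszulness can fail. If $\hO_r$ is
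Koszul with dual $K_r$, then $\hO_{r+1}$ is Koszul if and only if
$\Tor^{\partial\cO^!}_{i}(K_r,\partial^2\cO^!)=0$ for all $i>0$
(Theorem~\ref{criterion}). In particular, every $\hO_r$ is Koszul when
$\partial^2\cO^!$ is free over $\partial\cO^!$, and we check this for the
classical operads. Finally, the conditions for different $r\ge4$ are
independent of one another: Koszulness can fail on any prescribed finite set
of such $r$ and hold everywhere else (Theorem~\ref{independence}).

\section{Cyclic Operads and Their Resolutions}
\label{sec:prelim}

This section collects standard material. The ground ring $k$ is any
commutative ring in subsection~\ref{ssec:trees}, in Definition~\ref{def:hat}
and in Theorem~\ref{resolution}. Elsewhere it is a field of any
characteristic. Differentials have degree $-1$, and both $sV$ and $V[1]$
denote $V$ with degrees raised by one. As in \cite{LT}, every operation has
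at least one input.

\subsection{Trees and Free Cyclic Operads}
\label{ssec:trees}

We index a cyclic operad by finite sets. Thus it has components $\cO((J))$
for $|J|\ge2$, with $\cO((n+1))=\cO(n)$, and two operations are composed by
gluing a leg of one to a leg of the other.

\begin{Def}[Tree]
A \emph{tree on $J$} has vertices of valence $\ge2$ and legs labeled
bijectively by $J$. For $|J|=2$ we allow the tree with one edge and no
vertex. Legs count as edges. We write $E(T)$ for the set of internal edges
and $\Fl(v)$ for the set of edges at a vertex $v$. Every internal edge
divides $J$ into two \emph{sides}.

A tree on at least three legs is \emph{stable} if all valences are $\ge3$.
A \emph{split} of $J$ is a division into two sides with at least two
elements each. A stable tree is determined by the splits of its internal
edges. Two legs at the same trivalent vertex form a \emph{cherry}.
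\end{Def}

Such trees have no automorphisms. For a collection $X$, put
$X(T)=\bigotimes_vX((\Fl(v)))$. The free cyclic operad on $X$ is
$\cF(X)((J))=\bigoplus_TX(T)$, and its underlying operad is free as well.

\begin{Def}[Resolution]
A \emph{resolution} of a differential graded (dg) cyclic or colored operad
is a quasi-isomorphism to it from a dg operad of the same kind that is free
once the differential is forgotten. It is \emph{minimal} if the differential
of each generator is a sum of composites of at least two generators.
\end{Def}

Every dg cyclic operad has a resolution. One maps a free cyclic operad onto
its cycles, adjoins generators to kill the cycles which map to boundaries,
and iterates the last step.

\subsection{Koszul Operads}

Let $\cR$ be a colored operad in vector spaces with a weight grading. We
assume that it is \emph{connected}, meaning that the units span the weight
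zero part. Its bar complex $B\cR$ is spanned by rooted trees decorated by
elements of positive weight. We grade it by the number of internal edges.
In weight $w$ it vanishes in degrees $\ge w$.

\begin{Def}[Koszulness]
$\cR$ is \emph{Koszul} if, for every $w$, the homology of $B\cR$ in weight
$w$ is concentrated in degree $w-1$.
\end{Def}

\begin{Lem}\label{indec}
Let $\cF(Y)\to\cR$ be a weight preserving resolution with $Y$ in positive
weights, and let $d_1\colon Y\to Y$ be the linear part of its differential.
Then $H(B\cR)\cong H(Y,d_1)$.
\end{Lem}

\begin{proof}
The bar construction preserves quasi-isomorphisms. Filter $B\cF(Y)$ by the
number of generators, which is bounded in each weight. A tree of two or more
generators contributes an acyclic complex, since each of its internal edges
may or may not be an edge of the bar construction. What remains is
$(Y,d_1)$.
\end{proof}

A Koszul operad is quadratic, and the cobar construction on $H(B\cR)$ is its
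minimal resolution \cite{GiK}, \cite{F}, \cite{L}. Hence $\cR$ is Koszul if
and only if it has a resolution whose generators of weight $w$ have degree
$w-1$. If $\cR$ is cyclic, the bar and cobar constructions make sense on
unrooted trees, so this resolution is cyclic \cite[\S5]{GeK}.

\subsection{The Cobar Dual}
\label{ssec:cobar}

Let $\cP$ be a cyclic operad with finite dimensional components and
$\cP((2))=k$. Give $\cP((J))$ the weight $|J|-2$. For a set $\Sigma$ of
splits of $J$, put
\[
C(\Sigma;\cP)=\bigoplus_T\cP(T)\otimes\det\bigl(k^{E(T)}\bigr),
\]
where $T$ runs over the stable trees whose splits all lie in $\Sigma$. The
degree is $|E(T)|$, and the differential contracts edges. We write
$C(J;\cP)$ when $\Sigma$ contains all splits.

The \emph{cobar dual} is the dg cyclic operad
$\bD(\cP)((J))=C(J;\cP)^*\otimes\mathrm{sgn}_J$, in which trees with $j$
internal edges have degree $|J|-3-j$. Forgetting the differential, it is
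free on the trees with one vertex. We use the following form of Koszul
duality \cite{GiK}, \cite{GeK}, \cite{F}. If $\cO$ is a finitely generated
binary quadratic Koszul cyclic operad, then $\bD(\cO^!)\to\cO$ is a
resolution. Conversely, if each $C(J;\cP)$ has homology only in degree
$|J|-3$, then $\cO=H_0\bD(\cP)$ is such an operad, and $\cO^!=\cP$. For
example, $C(J;\Com)$ has homology only in degree $|J|-3$, of dimension
$(|J|-2)!$. We allow any action of $S_3$ on the binary generators.

\subsection{Derivatives}

Collections indexed by finite sets $F$ have a tensor product and a
derivative,
\[
(V\otimes V')(F)=\bigoplus_{F=F_1\sqcup F_2}V(F_1)\otimes V'(F_2),
\qquad \partial V(F)=V(F\sqcup\{*\}).
\]

\begin{Def}[$\cA$ and $\cQ$]
For $\cP$ as above, let $\cA=\partial\cP$ and $\cQ=\partial^2\cP$. Thus
$\cA(F)$ consists of the operations with inputs $F\sqcup\{z\}$, and $\cQ(F)$
of those with inputs $F\sqcup\{z,z'\}$. Substitution for $z$ makes $\cA$ an
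associative algebra and $\cQ$ a left $\cA$-module.
\end{Def}

Let $\cA_+$ be the part of $\cA$ with $F\ne\emptyset$. For a right module
$K$, the bar complex
\[
B(K,\cA,\cQ)=\bigoplus_{i\ge0}K\otimes\cA_+^{\otimes i}\otimes\cQ
\]
computes $\Tor^{\cA}(K,\cQ)$. We call $\cQ$ \emph{free} if there are
subspaces $Z(F)\subset\cQ(F)$, for the finite sets $F\subset\mathbb N$, such
that $\cA\otimes Z\to\cQ$ is bijective. No equivariance is required. In that
case $B(K,\cA,\cQ)=B(K,\cA,\cA)\otimes Z$, so $\Tor_i^{\cA}(K,\cQ)=0$ for
all $i>0$.

\section{Multilinear Forms over Cyclic Operads}
\label{sec:forms}

We define $\hO_r$ in subsection~\ref{ssec:def} and resolve it in
subsection~\ref{ssec:res}. Koszulness is the subject of
subsection~\ref{ssec:koszul}, and examples follow in
subsection~\ref{ssec:ex}. The longest proof is deferred to
subsection~\ref{ssec:proof}.

\subsection{The Operad $\hO_r$}
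\label{ssec:def}

Following \cite{LT}, we use the colors ``full'' for an algebra $A$ and
``dashed'' for a module $M$. A third color $\varnothing$ stands for $k$ and
occurs only as an output. The $2$-colored operad $\overline\cO$ contains
$\cO(n)$ in two ways: with all inputs and the output full, and with exactly
one input and the output dashed.

\begin{Def}[$\hO_r$]\label{def:hat}
Let $\cO$ be a dg cyclic operad and $r\ge0$. The operad $\hO_r$ consists of
$\overline\cO$ together with operations of output $\varnothing$, called
\emph{forms}. The space of forms with dashed inputs $D$ and full inputs $F$
is $\cO((D\sqcup F))$ if $|D|=r$, and zero otherwise. All compositions are
those of $\cO$.
\end{Def}

The forms are a right module over $\overline\cO$, and $\hO_2$ is the operad
$\hO$ of \cite{LT}. For $r=0$ the dashed color plays no role, and we obtain
algebras with an invariant inner product. We write $J=D\sqcup F$ throughout.

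Suppose $\cO$ is connected and weight graded. We keep its weights on
$\overline\cO$, and give an element of weight $w$ the weight
$w+3-\max(r,2)$ when it is regarded as a form. For $r\ge4$ we do this only
when $\cO$ is generated by binary operations. In the binary case with
$r\ge2$, a form therefore has weight $|F|+1$. The forms of weight one are
then the $r$-linear forms on $M$, indexed by $\cO((r))$.

\begin{Def}[Inner Edge]
An internal edge, or a split, is \emph{inner} if each of its sides contains
at least two dashed legs. The set of inner splits is denoted by $\Sigma_D$.
\end{Def}

\begin{Lem}\label{core}
Let $T$ be a tree with $r\ge3$ dashed legs. Cut all internal edges which are
not inner. Exactly one of the resulting pieces has the property that each of
its legs leads to at most one dashed leg of $T$. This piece, the
\emph{core}, contains all inner edges.
\end{Lem}

\begin{proof}
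Direct each cut edge towards its side with at least $r-1$ dashed legs. Since
$2(r-1)>r$, no piece has two outgoing edges. There is one more piece than
there are cut edges, so exactly one piece has no outgoing edge. This is the
core. The branches attached to it have at most one dashed leg each, so they
contain no inner edge.
\end{proof}

\subsection{Resolutions of $\hO_r$}
\label{ssec:res}

For a finite set $S$, let $\widetilde k[S]$ be the module of linear
combinations of elements of $S$ whose coefficients sum to zero.

\begin{Thm}\label{resolution}
Let $k$ be a commutative ring, $\cO$ a dg cyclic operad, and
$\cF=\cF(X)\to\cO$ a resolution. Then $\overline\cF\to\overline\cO$ extends
to a resolution of $\hO_r$ with the following generating forms.
\begin{enumerate}
\item[(a)] For $r\le2$: one symmetric pairing $\beta$ of degree $0$ with two
inputs, and the modules $sX((J))\otimes\widetilde k[J_r]$, where $J_0=J_1=J$
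and $J_2=D$.
\item[(b)] For $r\ge3$: the modules $X(T)$, for all trees $T$ on $J$ whose
internal edges are all inner. For $r=3$ this is just $X((J))$.
\end{enumerate}
If $r\le3$ and $\cF$ is minimal, then so is this resolution.
\end{Thm}

\begin{proof}
The map $\widehat\cF_r\to\hO_r$ is a quasi-isomorphism in each component.
The operad $\overline\cF$ is free, because the coloring of a rooted tree is
determined by that of its inputs. So it suffices to resolve the module of
forms of $\widehat\cF_r$ by a free right $\overline\cF$-module.

For $r\ge3$ this module is already free. Indeed, Lemma~\ref{core} writes
each decorated tree uniquely as a core with elements of $\overline\cF$
grafted onto its legs. Conversely, grafting such elements creates no inner
edge. For $r=3$ there are no inner edges at all, so a core is a single
vertex, and minimality is inherited from $\cF$.

For $r\le2$ we imitate the two-term resolution of a tensor algebra as a
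bimodule over itself. Let $\El(T)$ be the set of all edges of $T$ if
$r\le1$. If $r=2$, let it be the set of edges on the path joining the dashed
legs, these legs included. Let $L$ be the free dg module on a symmetric
cycle $\beta$ with two inputs, $r$ of them dashed. Inserting two rooted
trees into $\beta$ gives a tree with a marked edge, and so
\[
L((J))=\bigoplus_TX(T)\otimes k[\El(T)].
\]
Sending $\beta$ to the unit of $\cF$ forgets the mark. This maps $L$ onto
the module of forms, with kernel the dg submodule
$N=\bigoplus_TX(T)\otimes\widetilde k[\El(T)]$.

Root $T$ at a leg belonging to $\El(T)$. Every other $e\in\El(T)$ is
followed, on the way to the root, by an edge $e'\in\El(T)$. The differences
$e-e'$ are a basis of $\widetilde k[\El(T)]$. Grouping them by the vertex
between $e$ and $e'$ gives
\[
\widetilde k[\El(T)]=\bigoplus_v\widetilde k[\El(T)\cap\Fl(v)].
\]
Thus $N$ consists of trees with a marked vertex, which lies on the dashed
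path if $r=2$. The marked vertex is decorated by
$Y((J))=X((J))\otimes\widetilde k[J_r]$. In other words, $N$ is the free
module on $Y$.

The mapping cone of $N\to L$ is the required resolution. Its differential on
generators is $d(sy)=y-s(dy)$. Here $y\in L$ is a sum of composites of
$\beta$ with an element of $X$. If $\cF$ is minimal, then $dy$ involves only
trees with at least two vertices. This proves the last statement.
\end{proof}

Algebras over these resolutions are what we call \emph{homotopy $r$-linear
forms}.

\subsection{Koszulness of $\hO_r$}
\label{ssec:koszul}

\begin{Cor}\label{small}
Let $\cO$ be a connected weight graded cyclic operad over a field, and let
$r\le3$. Then $\hO_r$ is Koszul if and only if $\cO$ is Koszul.
\end{Cor}

\begin{proof}
The part of $B\hO_r$ with full output is $B\cO$, which gives one
implication. If $\cO$ is Koszul, choose $X$ so that weight $w$ lies in
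degree $w-1$. For $r=3$ the generators in Theorem~\ref{resolution} have the
same weights and degrees. For $r\le2$ both are raised by one, and $\beta$
has weight $1$ and degree $0$.
\end{proof}

\begin{Rem}
The module $\widetilde k[J_2]$ has rank one. So for $r=2$ and $\cO$ binary
we recover the theorem of \cite{LT}. The module $\widetilde k[J_0]$ has rank
$|J|-1$, which accounts for the failure of their formula in one color.
\end{Rem}

From now on $\cO$ is a finitely generated binary quadratic Koszul cyclic
operad, and $\cP=\cO^!$. For $|D|=r\ge3$, put
\[
C_r(F)=C(\Sigma_D;\cP),\qquad K_r=H_{r-3}(C_r).
\]
Each $d\in D$ makes $C_r$ a right dg module over $\cA=\partial\cO^!$, by
composing into the decoration of the vertex which carries $d$. Permutations
of $D$ identify these $r$ module structures.

\begin{Thm}\label{criterion}
Let $r\ge3$.
\begin{enumerate}
\item[(a)] $H_j(C_r)=0$ for $j<r-3$. The operad $\hO_r$ is Koszul if and
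only if $H_j(C_r)=0$ for $j>r-3$ as well. In that case the generating forms
of its minimal resolution are $K_r(F)^*\otimes\mathrm{sgn}_J$, in degree
$|F|$. Moreover $K_3=\cQ$.
\item[(b)] Suppose $\hO_r$ is Koszul. Then $\hO_{r+1}$ is Koszul if and only
if
\[
\Tor_i^{\cA}(K_r,\cQ)=0\qquad\text{for all }i>0.
\]
Its dual is given by the exact sequence
\begin{equation}\label{recursion}
0\to K_{r+1}\to\bigoplus_{d\in D}K_r\otimes_{\cA}\cQ\to\partial K_r\to0,
\end{equation}
where the summand $d$ uses the action at $d$.
\item[(c)] If $\cQ$ is free over $\cA$, then $\hO_s$ is Koszul for every
$s\ge0$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Apply Theorem~\ref{resolution}(b) to $\cF=\bD(\cP)$. The generating
forms, with the linear part of the differential, are the complex
$C_r(F)^*\otimes\mathrm{sgn}_J$. By Lemma~\ref{indec}, $H_j(C_r(F))$ is dual
to the bar homology of $\hO_r$ in weight $|F|+1$ and degree $|F|+r-3-j$.
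That homology vanishes in degrees $>|F|$, and Koszulness means that it also
vanishes in degrees $<|F|$. The remaining generators are those of
$\overline\cF$, and they have the degrees required for Koszulness. For $r=3$
there are no inner splits, so $C_3=\cQ$.

(b) Let $q$ be an additional dashed leg. A split which is inner for $D$,
with $q$ regarded as full, is inner for $D\sqcup\{q\}$. Hence $\partial C_r$
is a subcomplex of $C_{r+1}$. Call the other inner splits for $D\sqcup\{q\}$
\emph{new}. A split is new exactly when it has a side $S=\{q,d\}\sqcup F'$,
with $d\in D$ and $F'\subset F$.

Two such sides intersect, and their union misses an element of $D$, since
$r\ge3$. If they occur in the same tree, they are therefore nested. So the
new splits of a tree form a chain $S_1\subsetneq\dots\subsetneq S_l$, with
one and the same $d$. No other inner split has a side contained in $S_l$.

For $l\ge1$, cut the tree along this chain. The vertex carrying $q$ and $d$
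is decorated by $\cQ$. The next $l-1$ vertices are decorated by $\cA_+$. The
rest of the tree is an element of $C_r$, with the last cut edge as its leg
$d$. Contracting a new edge gives a term of the bar differential if $l\ge2$,
and lands in $\partial C_r$ if $l=1$. We obtain an exact sequence of
complexes
\[
0\to\partial C_r\to C_{r+1}\to\bigoplus_{d\in D}B(C_r,\cA,\cQ)[1]\to0 .
\]

By assumption, $C_r$ has homology only in degree $r-3$. Filtering by the
number of factors $\cA_+$ shows that the last complex has homology
$\bigoplus_d\Tor_i^{\cA}(K_r,\cQ)$ in degree $r-2+i$. The long exact
sequence gives
\[
H_{r-2+i}(C_{r+1})\cong\bigoplus_{d\in D}\Tor_i^{\cA}(K_r,\cQ)
\qquad(i\ge1).
\]
It also gives \eqref{recursion}, because $H_{r-3}(C_{r+1})=0$ by (a). The
criterion now follows from (a).

(c) This follows from Corollary~\ref{small} and (b), by induction on $s$.
\end{proof}

In particular, $\hO_4$ is Koszul exactly when $\Tor_i^{\cA}(K_3,\cQ)=0$ for
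$i>0$. Here $K_3$ is $\cQ$ itself, made into a right module by the cyclic
structure. One might hope that this first condition implies all the later
ones. It does not, and neither does any finite number of them.

\begin{Thm}\label{independence}
Let $k$ be any field and $S$ a finite set of integers $\ge4$. There is a
finitely generated binary quadratic Koszul cyclic operad $\cO$ such that
$\hO_r$ is Koszul if and only if $r\notin S$.
\end{Thm}

We prove this in subsection~\ref{ssec:proof}.

\subsection{Examples: $\Ass$, $\Com$, $\Lie$, $\Pois$}
\label{ssec:ex}

\begin{Exa}[$\Ass$, $\Com$, $\Lie$]\label{classical}
For these operads $\hO_r$ is Koszul for all $r$. They are permuted by Koszul
duality, so by Theorem~\ref{criterion}(c) it is enough to show that
$\partial^2\cP$ is free for each of them.

For $\cP=\Com$, the module $\cQ$ is free on the product $zz'$. For
$\cP=\Ass$, it is free on the words which begin with one of $z,z'$ and end
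with the other. For $\cP=\Lie$, the algebra $\cA$ has a basis of multilinear
words in the operators $\ad_f$. Likewise, $\cQ$ has a basis of multilinear
words in $\ad_f$ and $\ad_{z'}$, applied to $z$. It is free on the words
beginning with $\ad_{z'}$.

For $r\ge2$, the structures being resolved are the following. For $\Com$,
one has a symmetric $r$-linear form on $M$ which is balanced over $A$. For
$\Ass$, one has a cyclically symmetric form on a bimodule, balanced between
cyclically adjacent arguments. For $\Lie$, one has an $S_r$-equivariant
family of invariant $r$-linear forms, indexed by $\Lie((r))$.
\end{Exa}

\begin{Exa}[$\Pois$]
The same conclusion holds for the self-dual Poisson operad. Let
$\mathcal T=\partial\Lie$, and let $\mathcal S$ be the collection of
Poisson polynomials, including $1$. Separating the Lie factors which contain
$z$ or $z'$ gives
\[
\cA=\mathcal S\otimes\mathcal T,\qquad
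\cQ=\mathcal S\otimes\bigl(\partial^2\Lie\oplus\mathcal T\otimes\mathcal T\bigr).
\]
The first summand in parentheses is free over $\mathcal T$ by
Example~\ref{classical}. On the second, $\mathcal T$ acts by the Leibniz
rule, so $w\cdot(1\otimes w')$ equals $w\otimes w'$ plus terms with a
shorter first factor. This summand is therefore free on
$1\otimes\mathcal T$. Hence $\cQ$ is free over $\cA$.
\end{Exa}

\begin{Exa}[Gr\"obner Bases]
Suppose $\cO^!$ has a quadratic Gr\"obner basis \cite{DK} in which no
leading monomial has the shape $\mu(\nu(1,2),3)$. Then every $\hO_r$ is
Koszul. To see this, order the inputs so that $z<z'<F$. Cut a tree monomial
of $\cQ$ at the output of the vertex where the paths from $z$ and $z'$ meet.
If this edge is internal, its quadratic divisor has the shape
$\mu(\nu(1,2),3)$. So the monomial is normal exactly when both pieces are.
Thus $\cQ$ is free on the normal monomials in which the two paths meet at
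the root vertex.
\end{Exa}

\begin{Exa}[Free Operads]
Let $\cO$ be free on a nonzero finite dimensional space of binary
generators. It is Koszul, and $\cP((n))=0$ for $n\ge4$, so $C_r$ has zero
differential. For $r\ge4$, attach a full leg to an internal edge of a
trivalent tree on $D$. The result has $r-2$ internal edges, all inner. By
Theorem~\ref{criterion}(a), $\hO_r$ is not Koszul for any $r\ge4$. So the
range in Corollary~\ref{small} is optimal.
\end{Exa}

\begin{Rem}
Let $g$ and $\kappa_r$ be the exponential generating series of the operad
$\cO^!$ and of $K_r$. As long as Koszulness holds, \eqref{recursion} gives
\[
\kappa_3=g'',\qquad \kappa_{r+1}=r\kappa_r\,g''/g'-\kappa_r'.
\]
For $\cO=\Com$ this yields $\kappa_r=(1-x)^{1-r}$, and for $\cO=\Lie$ it
yields $(r-2)!\,e^x$. For $\Ass$ and $\Pois$ it yields
$(r-1)!\,(1-x)^{-r}$. In general $\kappa_4=3(g'')^2/g'-g'''$, which equals
$g'''$ only if the Schwarzian derivative of $g$ vanishes. So, in contrast to
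the case $r=2$, the dual of $\hO_4$ is usually not $\widehat{\cO^!}_4$, even
when $\hO_4$ is Koszul.
\end{Rem}

\subsection{Proof of Theorem \ref{independence}}
\label{ssec:proof}

\begin{Restate}
For every finite set $S$ of integers $\ge4$, there is a finitely generated
binary quadratic Koszul cyclic operad $\cO$ such that $\hO_r$ is Koszul if
and only if $r\notin S$.
\end{Restate}

We construct the dual operad. Its building block is a variant of $\Com$
whose legs are labeled by subsets of a finite set.

Fix $m\ge2$ and put $I_m=\{a,b,p,c_1,\dots,c_m\}$. Let $\pi$ be a partition
of $I_m$ with at least three blocks. Call a block \emph{active} unless it is
$\{p\}$ or one of the $\{c_i\}$. Let $V(\pi)$ be the space of $k$-valued
functions on the active blocks, modulo constants. Define
\[
W(\pi)=\begin{cases}
V(\pi)&\text{if $a,b$ lie in one block and }\{p\}\in\pi,\\
k&\text{if $a,b$ lie in one block and }\{p\}\notin\pi,\\
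k&\text{if }\pi=\bigl\{\{a\},\{b\},I_m\setminus\{a,b\}\bigr\},\\
0&\text{otherwise.}
\end{cases}
\]

Suppose a block of $\pi$ is the complement of a block of $\pi'$. The
remaining blocks of both form a partition $\pi''$, which refines $\pi$ and
$\pi'$. We define a composition $W(\pi)\otimes W(\pi')\to W(\pi'')$ as
follows. If $\pi''$ separates $a$ from $b$, the target is zero. Otherwise,
if $\{p\}\notin\pi''$, we use the product of $k$. If $\{p\}\in\pi''$, then
$\{p\}$ is a block of exactly one of $\pi$ and $\pi'$, and we pull back
functions from that partition. This is possible because an active block is
never contained in an inactive one. These compositions are associative,
since pull-back is transitive.

In a stable tree whose legs are the blocks of $\pi$, each vertex determines
a coarser partition, by merging the legs beyond each of its edges. So the
complexes $C(\Sigma;W)$ and $C(\pi;W)$ are defined as in
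subsection~\ref{ssec:cobar}. We will need the following two facts.
\begin{enumerate}
\item[(I)] $C(\pi;W)$ has homology only in degree $|\pi|-3$.
\item[(II)] Let $D\subset\pi$ have $r\ge4$ elements. Then $C(\Sigma_D;W)$
has homology in some degree $>r-3$ if and only if all blocks of $\pi$ are
singletons and $D$ consists of all blocks except $\{p\}$. In this case
$r=m+2$.
\end{enumerate}
They are proved in Lemma~\ref{facts} below.

\begin{proof}[Proof of the theorem]
Take disjoint sets $I_m$, one for each $m+2\in S$. A \emph{labeling} of a
stable tree assigns to each vertex $v$ a partition $\pi_v$ of one of the
$I_m$, together with a bijection $\Fl(v)\cong\pi_v$. An internal edge is
\emph{matched} if its two ends carry complementary subsets of the same
$I_m$. Put $\cP((2))=k$ and
\[
\cP((J))=\bigoplus_U\bigotimes_{v\in U}W(\pi_v),
\]
where $U$ runs over the labeled stable trees on $J$ with no matched edge. To
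compose, graft two trees and contract the new edge if it is matched.
Contraction does not change the labels on the other edges, so $\cP$ is a
cyclic operad. Its components are finite dimensional.

The complex $C(\Sigma;\cP)$ is spanned by decorated labeled trees with a
chosen set of internal edges. The chosen edges have splits in $\Sigma$, and
they include all matched edges. Contracting the matched edges gives a
labeled tree $U$ as above, and the differential preserves $U$. Therefore
\begin{equation}\label{decomp}
C(\Sigma;\cP)=\bigoplus_U\ \bigotimes_{v\in U}C(\Sigma_v;W)\otimes
\bigotimes_{e\in E(U)}Z_e .
\end{equation}
Here $\Sigma_v$ is the set of splits of $\pi_v$ which induce splits in
$\Sigma$. The factor $Z_e$ records whether $e$ is chosen. It is the acyclic
complex $k\xrightarrow{\sim}k$ if the split of $e$ lies in $\Sigma$, and it
is $k$ in degree $0$ otherwise.

First let $\Sigma$ consist of all splits. Only trees $U$ with one vertex
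contribute to the homology of \eqref{decomp}. By (I), this homology lies in
degree $|J|-3$. Hence $\cO=H_0\bD(\cP)$ is a finitely generated binary
quadratic Koszul cyclic operad, with $\cO^!=\cP$.

Now let $\Sigma=\Sigma_D$ with $|D|=r\ge4$. Only trees $U$ without inner
edges contribute. The core of such a tree is a single vertex $v$, and
$\Sigma_v$ is the set of inner splits for a choice of $r$ dashed blocks of
$\pi_v$. At any other vertex $w$, one edge leads to at least $r-1$ dashed
legs, so $\Sigma_w=\emptyset$. Thus $H(C_r)$ is a direct sum of copies of
the homologies considered in (II), with no shift of degree. Each of them
occurs, already for $U$ with one vertex. By (II) and
Theorem~\ref{criterion}(a), $\hO_r$ fails to be Koszul exactly when
$r\in S$. The values $r\le3$ are covered by Corollary~\ref{small}.
\end{proof}

It remains to establish (I) and (II). We write $a$, $b$, $p$ also for the
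corresponding singleton blocks, and $\delta_j$ for the indicator function of
$j$. An edge of a tree is called \emph{active} if it is internal or an
active leg. The following observation will be used repeatedly.
\begin{itemize}
\item[$(*)$] If $\pi$ separates $a$ from $b$, then $W(T)=0$ unless $a$ and
$b$ are legs of $T$ and form a cherry.
\end{itemize}
Indeed, every vertex on the path between the two blocks separates $a$ from
$b$, so it must carry the partition $\{a,b,I_m\setminus\{a,b\}\}$. The first
lemma removes the leg $p$.

\begin{Lem}\label{forget}
Let $\pi=J\sqcup\{p\}$ with $|J|\ge3$, and suppose $a,b$ lie in one block.
Let $\Sigma_0$ be a set of splits of $J$, and let $G\subset J$. Let $\Sigma$
consist of the splits of $\pi$ which restrict to a split in $\Sigma_0$,
together with those having a side $\{p,j\}$ with $j\in G$. Then
$C(\Sigma;W)$ is quasi-isomorphic to
\[
C(\Sigma_0;\Com)\otimes\bigl[\,k^{G^+}\to V(\pi)\,\bigr].
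\]
Here $G^+$ is the set of active elements of $G$, the second factor lies in
degrees $1$ and $0$, and its differential is $j\mapsto\delta_j$.
\end{Lem}

\begin{proof}
A tree in $C(\Sigma;W)$ arises from a tree $T$ in $C(\Sigma_0;\Com)$ by
attaching $p$ in one of three ways.
\begin{enumerate}
\item At a vertex $v$. The coefficient space is then the space $V_v$ of
functions on the active edges at $v$, modulo constants.
\item In the middle of an internal edge. The coefficient space is $k$.
\item In the middle of a leg $j\in G$. The coefficient space is spanned by
$\delta_j$ if $j$ is active, and is zero otherwise.
\end{enumerate}
The first two kinds span a subcomplex $C'$. Define
$\psi\colon C'\to C(\Sigma_0;\Com)\otimes V(\pi)$ to be pull-back of
functions on the first kind and zero on the second. This is a chain map,
because the two halves of a subdivided edge are contracted with opposite
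signs and give the same element of $V(\pi)$.

We claim that $\psi$ is a quasi-isomorphism. Filtering by $|E(T)|$, it
suffices to show that
\[
0\to k^{E(T)}\to\bigoplus_vV_v\to V(\pi)\to0
\]
is exact for each $T$. The second map hits every $\delta_j$, so it is onto.
Let $(t_e)$ lie in the kernel of the first map. At each vertex, the function
equal to $\pm t_e$ on internal edges and to $0$ on active legs is then
constant. The block containing $a$ and $b$ is an active leg. Starting from
its vertex and moving through $T$, we get $t_e=0$ for all $e$. Finally, if
there are $n$ active legs, the middle term has dimension
\[
n+2|E(T)|-(|E(T)|+1)=|E(T)|+\dim V(\pi).
\]
This proves the claim.

The quotient $C(\Sigma;W)/C'$ is the sum of one copy of
$C(\Sigma_0;\Com)[1]$ for each $j\in G^+$. Its attaching map to $C'$
contracts the edge with side $\{p,j\}$. The composite of this map with
$\psi$ is $\pm\,\mathrm{id}\otimes\delta_j$, and the lemma follows.
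\end{proof}

The second lemma treats the cases in which $p$ is not a full leg.

\begin{Lem}\label{cells}
Let $|D|=r\ge4$, and let $F$ be the set of full legs.
\begin{enumerate}
\item[(a)] $C(\Sigma_D;\Com)$ has no homology in degrees $>r-3$.
\item[(b)] Fix two dashed legs, and take the quotient of $C(\Sigma_D;\Com)$
spanned by the trees in which they form a cherry. This quotient has no
homology in degrees $>r-3$, and it is acyclic if $F\ne\emptyset$.
\item[(c)] If $\pi=D\sqcup F$ and $\{p\}\notin F$, then $C(\Sigma_D;W)$ has
no homology in degrees $>r-3$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $T'$ be a stable tree whose internal edges are all inner. Erasing its
full legs and smoothing the bivalent vertices gives a stable tree $T$ on
$D$, with $t\le r-3$ internal edges. Filter each of the complexes by $t$.
The associated graded is a direct sum of complexes $C_T$. To bound the
homology, it is enough to show that $C_T$ has homology only in degree $t$.

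Let $|T|$ be the contractible space obtained from $T$ by deleting its legs.
Since all internal edges of $T'$ are inner, $T'$ is obtained by attaching
the full legs at points $x_f\in|T|$. So the trees $T'$ index the cells of a
decomposition of $|T|^F$. A cell records which points lie at each vertex,
and the order, with ties, of the points on each open edge. It is the
product, over $e\in E(T)$, of the simplices of lengths of the edges of $T'$
lying over $e$. Its faces correspond to the contractions which preserve $T$.
Thus $C_T$ is the cellular chain complex of $|T|^F$, with the appropriate
coefficients, shifted by $t$.

In (a) the coefficients are constant, and the claim follows. In (b),
$C_T=0$ unless the two legs form a cherry of $T$, at a vertex $u$ say. We
then get the chains of $|T|^F$ relative to the locus where some $x_f=u$. By
the K\"unneth formula the homology is $H(|T|,u)^{\otimes F}$, which vanishes
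unless $F=\emptyset$.

For (c), suppose first that $\pi$ separates $a$ from $b$. By $(*)$ the
complex is zero unless $a,b\in D$ and they form a cherry of $T$. In that
case all chains below are to be taken relative to the same locus as in (b).
If $\{p\}\notin\pi$, we are in case (a) or (b). So let $p\in D$, attached to
the vertex $v$ of $T$. We may assume $t\ge1$, since otherwise $|T|$ is a
point.

The coefficient space of a cell consists of the functions, modulo constants,
on the active edges of $T$ at $v$ and the active $f\in F$ with $x_f=v$. For
each active $f\in F$, the function $\delta_f$ spans a constant subsystem of
rank one on the subcomplex $\{x_f=v\}\cong|T|^{F\setminus f}$. The sum of
these subsystems is direct, because $v$ has an internal edge. The quotient
by their sum is the constant system of functions on the active edges of $T$
at $v$, modulo constants. By the arguments for (a) and (b), all these
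systems have homology only in cellular degree $0$. Hence so does their
extension.
\end{proof}

\begin{Lem}\label{facts}
Statements {\rm(I)} and {\rm(II)} hold.
\end{Lem}

\begin{proof}
For (I) we may assume $|\pi|\ge4$. Suppose $a,b$ lie in one block. If
$\{p\}\notin\pi$, the complex is $C(\pi;\Com)$. If $\{p\}\in\pi$, apply
Lemma~\ref{forget} with all splits and $G=J$. The second factor then has
homology $k$ in degree $1$, so the homology lies in degree
$(|J|-3)+1=|\pi|-3$. Now suppose $\pi$ separates $a$ from $b$. By $(*)$, the
complex is either zero or $C(\pi';W)[1]$, where $\pi'$ is obtained by
merging the blocks $a$ and $b$. This reduces to the previous case.

For (II), Lemma~\ref{cells}(c) allows us to assume that $p$ is a full leg.
If $a,b$ lie in one block, apply Lemma~\ref{forget} with $G=\emptyset$ and
$\Sigma_0$ the inner splits of $J$. By Lemma~\ref{cells}(a), there is no
homology in degrees $>r-3$.

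If $\pi$ separates $a$ from $b$, then by $(*)$ the complex is zero unless
both are dashed legs. In that case merge them into one block $x$, and write
the resulting partition as $\pi'=J'\sqcup\{p\}$. Count $x$ as two dashed
legs, and let $\Sigma_0$ be the set of inner splits of $J'$. The split with
side $\{p,j\}$ is inner exactly when $j=x$. So Lemma~\ref{forget}, with
$G=\{x\}$, gives
\[
C(\Sigma_D;W)\simeq C(\Sigma_0;\Com)[1]\otimes
\bigl[\,k\xrightarrow{\ \delta_x\ }V(\pi')\,\bigr].
\]

The first factor is the complex of Lemma~\ref{cells}(b), with full legs
$F\setminus\{p\}$. It is acyclic unless $F=\{p\}$. If $F=\{p\}$, it is
$C(J';\Com)[1]$ with $|J'|=r-1$, whose homology is nonzero and lies in
degree $r-3$. The second factor has homology in degree $1$ exactly when
$\delta_x$ is constant, that is, when $x$ is the only active block of
$\pi'$. This happens exactly when all blocks of $\pi$ are singletons.
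Together these two statements give (II).
\end{proof}

\end{document}
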